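\documentclass[12pt]{article}
\title{Poisson deformations beyond affine symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb}
\def\0{{\mathcal O}}
\def\C{{\mathbf C}}
\def\bH{{\mathbf H}}
\def\PD{\mathrm{PD}}
\def\Om{\tilde{\Omega}}
\def\m{{\mathfrak m}}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Let $X$ be a Poisson variety over $\C$, and let $\PD_X$ be the functor of its Poisson deformations over local Artin algebras. Namikawa [Na 2, Theorem (5.1)] proved that $\PD_X$ is unobstructed when $X$ is an affine symplectic variety in the sense of [Be]. Such a variety has rational singularities. In this paper we extend his theorem to varieties which need not be affine and whose singularities need not be rational. We also determine exactly when $\PD_X$ is unobstructed for a symplectic variety proper over an affine variety.

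We work under the following condition.
\medskip

(*): $X$ is normal and Cohen-Macaulay, and has finitely many symplectic leaves. For each leaf $\Sigma_b$ of codimension $2$, the link of the transversal surface singularity $S_b$ is a rational homology sphere.
\medskip

Every symplectic variety satisfies (*), the $S_b$ being rational double points ([Be], [Ka 1]). Under (*), we shall see that the monodromy of $\Sigma_b$ acts on $\PD_{S_b}$ through a finite group $\Gamma_b$, and that there are natural maps
$$ c: \PD_X \to P := \prod_b (\PD_{S_b})^{\Gamma_b}, \qquad \rho: H^2(X^{an}_{reg}, \C) \to H^2(X, \0_X).$$
Our first result is:
\medskip

{\bf Theorem (5.1)}. {\em Let $X$ be a Poisson variety satisfying} (*).

(a) {\em If $\rho$ is surjective, then $c$ is smooth. In particular, $\PD_X$ is then unobstructed if and only if $P$ is.}

(b) {\em If the flat deformations of each $S_b$ are unobstructed, then $\PD_X$ has a complete obstruction theory with values in a quotient of $\mathrm{Coker}(\rho)$.}
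\medskip

Thus every symplectic variety with $H^2(X, \0_X) = 0$, and every complete symplectic variety, has unobstructed Poisson deformations (Corollary (5.2)). Nothing is assumed about $H^1(X, \0_X)$, and the tangent space of $\PD_X$ may have infinite dimension.

One would like to remove the hypothesis on $\rho$ altogether, at least for symplectic varieties. This is impossible, and the next theorem gives the exact answer for a class containing the affine, the convex and the complete ones.
\medskip

{\bf Theorem (5.3)}. {\em Let $X$ be a symplectic variety, and let $f: X \to B$ be a proper morphism to an affine variety with $f_*\0_X = \0_B$. Let $F$ be a general fiber. Then $\PD_X$ is unobstructed if and only if $B$ is a point or $h^1(F, \0_F) \le 1$.}
\medskip

Let us compare these statements with earlier work. Unobstructedness is known for convex symplectic varieties with terminal singularities [Na 1], for crepant partial resolutions of affine symplectic varieties [SM], and for projective varieties with an irreducible symplectic resolution [Na 3, (1.3)]. For manifolds, the role of $H^2(X, \C) \to H^2(X, \0_X)$ was recognized by Kaledin and Verbitsky [K-V]; see also [F-M] and [Ku-V] for compact manifolds. Theorem (5.1) carries their principle over to singular varieties.

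From [Na 2] we take the reduction to the union $U$ of the leaves of codimension $\le 2$, and the idea that local Poisson deformations form a local system on the singular locus of $U$. Namikawa then compares $U$ with its minimal resolution by a dimension count. In our setting there may be no crepant resolution of $U$ and the dimensions may be infinite, so we argue differently. In \S 1 we prove that the monodromy is finite, which lets us choose local liftings of a deformation consistently. In \S 2 we study the obstruction to gluing them. Its topological part lies in $H^3(U^{an}, \C)$. This part vanishes, because it does so on $X_{reg}$ and $U$ is a rational homology manifold. In \S 3 we return to the algebraic category. Section 4 computes the remaining obstruction for $f: X \to B$ by means of the Albanese map of the generic fiber.
\medskip

{\bf Example} (i) Let $S = \{x^2 + y^3 + z^7 = 0\}$ with the Jacobian bracket. Its link is a homology sphere, and $X = \mathrm{Sym}^n S$ satisfies (*). This affine variety does not have rational singularities, but $\PD_X$ is unobstructed by Theorem (5.1). In contrast, the product of $\{x^3 + y^3 + z^3 = 0\}$ and $(\C^*)^2$ is obstructed (see (5.4)). Hence the condition on the links cannot be dropped.

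(ii) The product of a projective K3 surface and an affine symplectic variety of positive dimension is unobstructed by Theorem (5.3), although $\mathrm{Coker}(\rho)$ has infinite dimension.

(iii) If $X$ is smooth of dimension $2n$ and $f$ is a proper Lagrangian fibration over an affine base, then $h^1(F, \0_F) = n$. So $\PD_X$ is obstructed exactly when $n \ge 2$. This applies to cotangent bundles of abelian varieties and to the moduli spaces of Higgs bundles of coprime rank and degree.

\section{The sheaf of local Poisson deformations}

(1.1) Throughout, $A$ is a local Artin $\C$-algebra with residue field $\C$, and $A' \to A$ is a small extension. We write its kernel as $\C t$; for a larger kernel $I$ one tensors the obstruction spaces with $I$. A {\em lifting} of a deformation over $A$ is a deformation over $A'$ together with an identification of its reduction with the given one. Liftings are Poisson unless we call them flat. A functor is {\em unobstructed} if it takes small extensions to surjections. We put $H_h := \{h, \cdot\}$, and we ignore the signs of connecting homomorphisms.

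Let $X$ satisfy (*). Finiteness of the leaves means that $X$ is a finite disjoint union of smooth, connected, locally closed Poisson subvarieties with non-degenerate bracket. The open leaf is $X_{reg}$, since on a manifold the degeneracy locus would be a divisor. Let $\Sigma = \coprod \Sigma_b$ be the union of the leaves of codimension $2$, and put $U := X_{reg} \cup \Sigma$. Then $U$ is open and $X \setminus U$ has codimension $\ge 4$.

Weinstein's splitting theorem [We] is proved by integrating Hamiltonian vector fields, which is possible on any complex space [Kau]. Hence each $p \in \Sigma_b$ has a neighborhood in $U^{an}$ which is a Poisson product $S \times D$. Here $D \subset \C^m$, $m = \dim X - 2$, is a polydisc with the standard symplectic form, and $(S, 0) = S_b$ is a normal surface singularity, symplectic outside $0$. We call such a neighborhood a {\em chart}.
\medskip

{\bf Lemma (1.2)}. (1) {\em $\PD_X \cong \PD_U$, and $H^i(X, \0_X) \cong H^i(U, \0_U)$ for $i \le 2$.}

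(2) {\em The map $H^i(U^{an}, \C) \to H^i(X^{an}_{reg}, \C)$ is bijective for $i \le 2$ and injective for $i = 3$.}
\medskip

{\em Proof}. (1) Let $\iota: U \to X$ be the inclusion. As $X$ has depth $\ge 4$ along $X \setminus U$, we have $\iota_*\0_U = \0_X$ and $R^1\iota_*\0_U = R^2\iota_*\0_U = 0$. This gives the second claim. By induction on the length of $A$, it also shows that $\iota_*\0_{U_A}$ is a deformation of $\0_X$ for each deformation $U_A$, and that this construction is inverse to restriction.

(2) The stalk at $p \in \Sigma_b$ of the local cohomology sheaf $\mathcal{H}^i_{\Sigma}(\C)$ is the reduced $(i-1)$-st cohomology of the link of $S_b$. It vanishes for $i \le 3$. Q.E.D.
\medskip

Let $\Om^{\cdot}$ be the direct image on $U$ of the de Rham complex of $X_{reg}$. Its terms are coherent and reflexive, and we use the same symbol in the analytic category. The symplectic form identifies $\Om^i$ with the sheaf of alternating $i$-derivations of $\0_U$, and $d$ with the Lichnerowicz differential. The group $\bH^2(U, \Om^{\ge 1})$ classifies the first order Poisson deformations which are locally trivial as flat deformations (cf. [Na 2, (1.9), (1.10)]).

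Let $V$ be the germ $(S \times D, 0)$ of a chart, and let $\hat{V}$ be its completion.
\medskip

{\bf Lemma (1.3)}. (1) {\em The complex $\Om^{\cdot}_V$ has $H^0 = \C$, a finite dimensional $H^2$, and no other cohomology. The map to its completion is a quasi-isomorphism.}

(2) {\em For both $V$ and $\hat{V}$, the isomorphism classes of liftings of a deformation correspond bijectively to the fiber of $\PD(A') \to \PD(A)$ over its class. This fiber is empty or a torsor under $\PD(\C[\epsilon])$.}

(3) {\em The map $\PD_V \to \PD_{\hat{V}}$ is injective.}
\medskip

{\em Proof}. (1) By the Poincar\'e lemma along $D$ we may assume $V = (S, 0)$. A closed $1$-form on $S \setminus \{0\}$ has no periods by (*), and its primitive extends over $0$ by normality. So $H^1 = 0$. At an isolated singularity, the complex of K\"ahler differentials has finite dimensional cohomology [B-H], and is quasi-isomorphic to its completion by a theorem of Bloom [Br, \S 3]. The same holds for $\Om^{\cdot}_S$, since $\Omega^{\cdot}_S \to \Om^{\cdot}_S$ has kernel and cokernel of finite length.

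(2) By (1), every Poisson derivation is Hamiltonian. Induction on the powers of $\m_A$ then shows that each automorphism of a deformation is a product of automorphisms $\exp H_h$ with $h \in \m_A\0$. So it extends to every lifting. This gives the bijection, and also condition $(H_4)$ of [Sch], which implies the torsor property.

(3) By (2) and induction, it suffices to treat tangent spaces. There is an exact sequence
$$ 0 \to H^2(\Om^{\cdot}_V) \to \PD_V(\C[\epsilon]) \to T^1_V, \eqno(1)$$
and a similar one for $\hat{V}$. Completion is injective on both outer terms. Q.E.D.
\medskip

{\bf Lemma (1.4)}. {\em Let $Z$ be a Poisson complex space, and let $\mathcal{W}$ be a Poisson deformation of $Z \times D$ over $A$. Assume that every holomorphic function on $Z \times D$ lifts to $\mathcal{W}$. Then $\mathcal{W} \cong Z_A \times D$ for a Poisson deformation $Z_A$ of $Z$, unique up to isomorphism. In particular, $\PD_{(S,0)} \cong \PD_V$.}
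\medskip

{\em Proof}. Lift the Darboux coordinates of $D$ to functions $z_i$ on $\mathcal{W}$. Suppose that they satisfy the Darboux relations modulo $\m_A^k$. By the Jacobi identity, the error modulo $\m_A^{k+1}$ is a closed relative $2$-form for $Z \times D \to Z$, with coefficients in $\m_A^k/\m_A^{k+1}$. It is exact by the Poincar\'e lemma along $D$. By the assumption, a primitive gives a correction of the $z_i$ after which the relations hold modulo $\m_A^{k+1}$. So we may assume that they hold exactly. In the same way, the leading term of the difference of two such systems $(z_i)$ is a closed relative $1$-form, and is removed by some $\exp H_h$. Thus any two systems are conjugate.

Let $Z_A$ be the subspace $z_1 = \cdots = z_m = 0$, which is flat over $A$. The flows of the commuting vector fields $H_{z_i}$ define a map $Z_A \times D \to \mathcal{W}$. It is the identity modulo $\m_A$, hence an isomorphism. The functions coming from $Z_A$ are exactly those which commute with all the $z_i$. They are closed under the bracket, so the product is a Poisson product. For the last claim, take Stein representatives. Q.E.D.
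\medskip

For rational double points, the next proposition corresponds to [Na 2, Proposition (3.2)], where the finite group consists of automorphisms of the Dynkin diagram.
\medskip

{\bf Proposition (1.5)}. {\em The group $G$ of Poisson automorphisms of $\hat{V}$ acts on the functor $\PD_{\hat{V}}$ through a finite quotient.}
\medskip

{\em Proof}. Let $(R, \m)$ be the local ring of $\hat{V}$. Let $G_k$ be the linear algebraic group of automorphisms of $R/\m^{k+1}$ which respect the bracket modulo $\m^k$. Then $G = \varprojlim G_k$. For fixed $k$, the images of $G_l \to G_k$ stabilize. We replace $G_k$ by the stable image. The transition maps are then surjective, both on the groups and on their Lie algebras.

Let $G^0 \subset G$ be the inverse image of the identity component of $G_1$. It has finite index. We claim that $G^0$ is generated by exponentials of Poisson derivations preserving $\m$. Indeed, the identity component of $G_1$ is generated by exponentials, and each element of $\mathrm{Lie}(G_1)$ lifts to such a derivation. Moreover, an element of $\mathrm{Ker}(G \to G_1)$ is pro-unipotent, hence is the exponential of its logarithm.

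By (1.3), such a derivation has the form $H_h$. Given a Poisson deformation $R_A$, lift $h$ to $\tilde{h} \in R_A$. The derivation $H_{\tilde{h}}$ preserves the maximal ideal of $R_A$, so its exponential converges on the finite dimensional quotients by the powers of that ideal. We obtain an $A$-linear Poisson automorphism of $R_A$ lifting $\exp H_h$. Therefore $G^0$ acts trivially on $\PD_{\hat{V}}(A)$. Q.E.D.
\medskip

(1.6) Let $\mathcal{P}(A)$ be the sheaf on $U^{an}$ associated with the presheaf $W \mapsto \PD_W(A)$. Outside $\Sigma$ its stalks are points. On a chart, the map $S_A \mapsto S_A \times D$ identifies its restriction to $\Sigma$ with the constant sheaf $\PD_{(S,0)}(A)$, by (1.4). Hence $\mathcal{P}(A)$ is locally constant on $\Sigma$.

The monodromy along a loop is induced by a Poisson automorphism of $V$, obtained by composing changes of charts and translations in $D$. By (1.3)(3) and (1.5), the monodromy group $\Gamma_b$ of $\Sigma_b$ is finite. We have
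$$ H^0(U^{an}, \mathcal{P}(A)) = \prod_b \PD_{S_b}(A)^{\Gamma_b} = P(A), $$
and taking germs defines $c: \PD_X = \PD_U \to P$.

By the sequence (1) for the surfaces $S_b$, the space $P(\C[\epsilon])$ has finite dimension. We write $\mathcal{L}$ for the second cohomology sheaf of $\Om^{\cdot}$ on $U^{an}$. It is the kernel of $\mathcal{P}(\C[\epsilon]) \to T^1_{U^{an}}$.
\medskip

{\bf Lemma (1.7)}. {\em If the flat deformations of each $S_b$ are unobstructed, then $P$ is unobstructed.}
\medskip

{\em Proof}. The symplectic form generates the dualizing sheaf of $S = S_b$, so the relative dualizing sheaf of a flat deformation of $S$ is invertible. Poisson brackets extending the given one correspond to generators of this sheaf extending the symplectic form. Generators can always be lifted, so $\PD_S$ is unobstructed.

The fiber of $\PD_S(A') \to \PD_S(A)$ over an invariant element is therefore a non-empty affine space, on which $\Gamma_b$ acts by affine maps. The barycenter of an orbit is invariant. Q.E.D.

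\section{Gluing of local liftings}

(2.1) In this section we work on $U^{an}$. Fix a Poisson deformation $U_A$ and an element $c' \in P(A')$ lying over $c(U_A)$. By (1.3)(2), liftings of $U_A$ with class $c'$ exist locally, and any two are locally isomorphic.

Choose a sufficiently fine open covering $\{W_i\}$, such liftings $\0_i$ on $W_i$, and isomorphisms of liftings $\varphi_{ij}: \0_j \to \0_i$ on the overlaps. Then
$$ \varphi_{ij}\varphi_{jk} = (1 + t\theta_{ijk})\varphi_{ik} $$
for a cocycle $\theta_{ijk}$ of Poisson vector fields. The sheaf of Poisson vector fields is $\0/\C$ by (1.3)(1). We thus obtain a class
$$ \gamma(U_A, c') \in H^2(U^{an}, \0/\C), $$
independent of the choices.
\medskip

{\bf Proposition (2.2)}. {\em The image of $\gamma(U_A, c')$ in $H^3(U^{an}, \C)$ is zero.}
\medskip

{\em Proof}. By (1.2)(2) it suffices to prove this on $X^{an}_{reg}$. For manifolds the statement is essentially known ([K-V], [F-M]). We give a direct proof, which amounts to using the central extension of the Hamiltonian vector fields by the constants, as in [B-K].

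Let $\omega$ be the symplectic form, and let $\omega_i$ be the relative symplectic form of $\0_i$. After refining the covering we can write
$$ \omega_i = d\sigma_i, \qquad \varphi_{ij}\sigma_j - \sigma_i = df_{ij}, \qquad i_{\theta_{ijk}}\omega = dh_{ijk}. $$
The class in question is represented by the \v{C}ech coboundary $\check{\delta}h$. Let a bar denote reduction modulo $\m_{A'}$, and put
$$ F_{ijk} := f_{ij} + \varphi_{ij}f_{jk} - f_{ik}, \qquad u_{ijk} := \bar{\sigma}_k(\theta_{ijk}). $$
By Cartan's formula,
$$ dF_{ijk} = (\varphi_{ij}\varphi_{jk} - \varphi_{ik})\sigma_k = tL_{\theta_{ijk}}\bar{\sigma}_k = t\,d(h_{ijk} + u_{ijk}). $$
So $a_{ijk} := F_{ijk} - t(h_{ijk} + u_{ijk})$ is a locally constant function with values in $A'$. Next,
$$ \varphi_{ij}F_{jkl} - F_{ikl} + F_{ijl} - F_{ijk} = (\varphi_{ij}\varphi_{jk} - \varphi_{ik})f_{kl} = t(\bar{\sigma}_l - \bar{\sigma}_k)(\theta_{ijk}). $$
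Since $\theta$ is a cocycle, the right hand side equals $t(\check{\delta}u)_{ijkl}$. Hence $\check{\delta}a = -t\,\check{\delta}h$. This says that $[\check{\delta}h] \otimes t = 0$ in $H^3(X^{an}_{reg}, \C) \otimes A'$, and so $[\check{\delta}h] = 0$. Q.E.D.

\section{Algebraic obstruction classes}

{\bf Lemma (3.1)}. {\em The map $\bH^i(U, \Om^{\cdot}) \to \bH^i(U^{an}, \Om^{\cdot})$ is bijective for all $i$.}
\medskip

{\em Proof}. For smooth varieties this is Grothendieck's theorem [Gr]. By the algebraicity of isolated singularities [Ar, Theorem (3.8)], each $S_b$ is the germ of a normal projective surface $S'$ at its only singular point $0$. Varieties with isomorphic complete local rings at two points have a common \'etale neighborhood of these points [Ar, Corollary (2.6)]. So each point of $\Sigma_b$ has an \'etale neighborhood which is also \'etale over $S' \times \mathbf{A}^m$. By the spectral sequence of an \'etale covering, it suffices to prove the lemma for a variety $W$ \'etale over $S' \times \mathbf{A}^m$.

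Let $Z \subset W$ be the inverse image of $\{0\} \times \mathbf{A}^m$. Since $W \setminus Z$ is smooth, the claim for $W$ is equivalent to the claim for cohomology with supports in $Z$. Now $W$ and $S' \times Z$ have a common \'etale neighborhood of $Z$, namely an open subset of their fiber product over $S' \times \mathbf{A}^m$. By excision we may thus assume $W = S' \times Z$.

By the K\"unneth formula, the algebraic side is $\bH^*(S', \Om^{\cdot}) \otimes \bH^*(Z, \Omega^{\cdot})$. By the Poincar\'e lemma along $Z$, the analytic side is $\bH^*(S'^{an}, \Om^{\cdot}) \otimes H^*(Z^{an}, \C)$. We conclude by GAGA for $S'$ and [Gr] for $Z$. Q.E.D.
\medskip

We can now define $\rho$ as the composite
$$ H^2(X^{an}_{reg}, \C) = H^2(U^{an}, \C) \to \bH^2(U, \Om^{\cdot}) \to H^2(U, \0_U) = H^2(X, \0_X). $$
Put
$$ Q := \mathrm{Coker}[\bH^2(U, \Om^{\cdot}) \to H^2(U, \0_U)] = \mathrm{Ker}[\bH^3(U, \Om^{\ge 1}) \to \bH^3(U, \Om^{\cdot})]. $$
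This is a quotient of $\mathrm{Coker}(\rho)$. The space $\bH^2(U, \Om^{\cdot})$ has finite dimension by (3.1), since the analytic cohomology sheaves of $\Om^{\cdot}$ are $\C$ and the local system $\mathcal{L}$ on $\Sigma$.

From now on $U_A$ is an algebraic Poisson deformation, and $c' \in P(A')$ lies over $c(U_A)$.
\medskip

{\bf Lemma (3.2)}. {\em Let $W \subset U$ be an affine open set. There is an algebraic flat lifting $W'$ of $W_A := U_A|_W$ which is analytically locally isomorphic, as a flat lifting, to the Poisson liftings with class $c'$. It is unique up to isomorphism, and the bracket of $W_A$ lifts to an alternating biderivation of $W'$.}
\medskip

{\em Proof}. The obstruction to a flat lifting lies in the finite $\0(W)$-module $T^2_W$. It vanishes after completion at each point, so it is zero. Fix an algebraic flat lifting $W''$. The other ones are then classified by $H^0(W, T^1)$, and the local Poisson liftings with class $c'$ define a holomorphic section $s$ of $T^1$. We must show that $s$ is algebraic.

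The complete local rings of these Poisson liftings at the points of $\Sigma_b$ are all isomorphic to one Poisson $A'$-algebra $M_b$, by (1.6). For $p \in \Sigma_b \cap W$, consider the Poisson liftings of $\hat{\0}_{W_A, p}$ which are abstractly isomorphic to $M_b$ over $A'$. Their classes lie in one $G$-orbit. By (1.5) and (1.3)(2), there are finitely many such liftings up to isomorphism. They define a finite subset $\Phi_p$ of the completed stalk $\hat{T}^1_p$, and $s_p \in \Phi_p$.

On a chart, $T^1$ is $T^1_S \otimes \0_D$. So it is a Cohen-Macaulay sheaf of pure dimension $m$. Choose a finite map $\nu$ from its schematic support in $W$ to $\mathbf{A}^m$. Then $\nu_*T^1$ is locally free, and we embed it as a direct summand of $\0^N$. In this way $s$ becomes a tuple $(s_1, \dots, s_N)$ of entire functions on $\C^m$.

Let $k \subset \C$ be a countable field over which $A' \to A$, $W_A$, $W''$, $\nu$, this embedding, and power series presentations of the $M_b$ are all defined. Take $x \in \C^m$, and let $k_x \subset \C$ be the algebraic closure of $k(x)$. The group $\mathrm{Aut}(\C/k_x)$ fixes each $p \in \nu^{-1}(x)$, acts semilinearly on $\hat{T}^1_p$, and preserves $\Phi_p$. The numbers $s_i(x)$ are determined by the germs $s_p$ at these points. They therefore have finite orbits, and so lie in $k_x$.

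Hence, for every $x$, we have $R(x, s_i(x)) = 0$ for some non-zero polynomial $R$ over $k$. There are only countably many such polynomials. By Baire's theorem, one of these equations holds identically on $\C^m$. An entire algebraic function is a polynomial, so $s$ is algebraic. It defines $W'$, uniquely up to isomorphism.

Finally, the bracket of $W_A$ is a section of the target of the map of coherent sheaves
$$ \underline{\mathrm{Hom}}(\Omega^2_{W'/A'}, \0_{W'}) \to \underline{\mathrm{Hom}}(\Omega^2_{W'/A'}, \0_{W_A}). $$
It lies in the image analytically locally. Since $W$ is affine, it comes from an algebraic section. Q.E.D.
\medskip

{\bf Proposition (3.3)}. {\em There is a class $o(U_A, c') \in Q$, functorial in the small extension, with the following properties.}

(1) {\em It vanishes if and only if $U_A$ has a lifting $U_{A'}$ with $c(U_{A'}) - c' \in H^0(U^{an}, \mathcal{L})$.}

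(2) {\em There is a linear map $\lambda: P(\C[\epsilon]) \to Q$, depending only on $X$, such that $o(U_A, c' + v) = o(U_A, c') + \lambda(v)$.}

(3) {\em The classes $o(U_A, c')$ and $\gamma(U_A, c')$ have the same image in $\bH^3(U^{an}, \Om^{\ge 1})$, the latter being mapped by $d: (\0/\C)[-1] \to \Om^{\ge 1}$.}
\medskip

{\em Proof}. Take an affine open covering $\{U_i\}$ of $U$. By (3.2), choose flat liftings $U'_i$, alternating biderivations on them lifting the bracket, and isomorphisms of flat liftings on the overlaps. The Jacobi identity on $U_i$, the agreement of the brackets on $U_{ij}$, and the cocycle condition on $U_{ijk}$ all hold modulo $t$. Their failures are $t$ times sections
$$ J_i \in \Om^3(U_i), \qquad \beta_{ij} \in \Om^2(U_{ij}), \qquad \theta_{ijk} \in \Om^1(U_{ijk}). $$
These form the usual obstruction cocycle in the \v{C}ech complex of $\Om^{\ge 1}$; the cocycle identities may be checked on $X_{reg}$. Changing the biderivations and the isomorphisms adds an arbitrary coboundary. Let $o(U_A, c') \in \bH^3(U, \Om^{\ge 1})$ be its class.

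This class vanishes exactly when there is a Poisson lifting whose restriction to each $U_i$ is $U'_i$ as a flat lifting. That is (1). If we twist the local data by first order local data for $v$, the cocycles are added. So (2) holds, where $\lambda(v)$ is the class attached to $\C[\epsilon] \to \C$ and $v$.

The same construction works on $U^{an}$ and is compatible with refinements. There we may use the data of (2.1), for which $J_i = \beta_{ij} = 0$. This proves (3).

By (3), the image of $o(U_A, c')$ in $\bH^3(U^{an}, \Om^{\cdot})$ is the image of $\gamma(U_A, c')$ under
$$ H^2(U^{an}, \0/\C) \to H^3(U^{an}, \C) \to \bH^3(U^{an}, \Om^{\cdot}). $$
It is zero by (2.2). By (3.1) we conclude that $o(U_A, c') \in Q$. Q.E.D.

\section{Symplectic varieties proper over an affine variety}

In this section $X$ is a symplectic variety. Then $X$ has rational Gorenstein singularities and $U$ has quotient singularities. In particular $\Om^{\cdot}$ is a resolution of $\C$ on $U^{an}$.

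Let $\pi: \tilde{X} \to X$ be the canonical resolution [B-M]. It is an isomorphism over $X_{reg}$, and it is compatible with local analytic isomorphisms and with products with a manifold. Let $\bar{X}$ be a smooth compactification of $\tilde{X}$.
\medskip

{\bf Lemma (4.1)}. {\em The image of $\rho$ contains the image of $H^2(\bar{X}, \0) \to H^2(\tilde{X}, \0) = H^2(X, \0_X)$.}
\medskip

{\em Proof}. Put $\tilde{U} := \pi^{-1}(U)$. For quotient singularities we have $\Om^{\cdot} = \pi_*\Omega^{\cdot}_{\tilde{U}}$. Hence $\rho$ is the composite
$$ H^2(U^{an}, \C) \to H^2(\tilde{U}^{an}, \C) \to H^2(\tilde{U}, \0) = H^2(X, \0_X). $$
By (1.2)(2), the middle term is spanned by the first term and the classes of the exceptional divisors. The latter map to zero in $H^2(\tilde{U}, \0)$. So $\mathrm{Im}(\rho)$ is the image of $H^2(\tilde{U}^{an}, \C)$. It remains to note that $H^2(\bar{X}^{an}, \C) \to H^2(\bar{X}, \0)$ is surjective by Hodge theory. Q.E.D.
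\medskip

For projective varieties, part (2) of the next lemma is due to Kawamata [Kaw].
\medskip

{\bf Lemma (4.2)}. {\em Let $F$ be a complete variety with rational Gorenstein singularities and trivial canonical sheaf. Let $a: F \to E$ be its Albanese morphism, so that $\dim E = h^1(F, \0_F)$.}

(1) {\em The map $H^0(F, \Theta_F) \to \mathrm{Lie}(E)$ is bijective.}

(2) {\em There is an isogeny $E' \to E$ such that $F \times_E E' \cong Z \times E'$ over $E'$, with $Z$ connected.}

(3) {\em The map $a^*: H^*(E, \0_E) \to H^*(F, \0_F)$ is injective, and $R^1a_*\0_F$ is a direct sum of non-trivial torsion line bundles.}
\medskip

{\em Proof}. Let $\tilde{F}$ be a resolution and put $d := \dim F$. Differential forms on $F_{reg}$ extend to $\tilde{F}$ by [GKKP]. With Hodge symmetry and Serre duality this gives
$$ h^0(\Theta_F) = h^0(\Omega^{d-1}_{\tilde{F}}) = h^{d-1}(\0_F) = h^1(\0_F). $$
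So $E' := \mathrm{Aut}^0(F)$ has the same dimension as $E$. By the theorem of Nishi and Matsumura [Bri], the natural homomorphism $E' \to E$ has an affine kernel. The kernel is finite because $F$ is not uniruled. Thus $E' \to E$ is an isogeny, which proves (1).

The action of $E'$ gives the isomorphism in (2), with $Z = a^{-1}(0)$. The Stein factorization of $a$ is then \'etale over $E$. It equals $E$ by the universal property, so $Z$ is connected.

A point of $Z$ gives a map $E' \to F$ over $E$, so $a^*$ is injective. It is bijective on $H^1$, and the Leray spectral sequence gives $H^0(E, R^1a_*\0_F) = 0$. Since $R^1a_*\0_F$ becomes trivial on $E'$, it is a direct sum of torsion line bundles. This proves (3). Q.E.D.
\medskip

Now let $f: X \to B$ be as in Theorem (5.3), and let $K$ be the function field of $B$. Lemma (4.2) applies to the geometric generic fiber, since $\bar{K}$ is abstractly isomorphic to $\C$. Put $q := h^1(X_K, \0)$. This is also the irregularity of a general fiber.
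\medskip

{\bf Lemma (4.3)}. {\em Assume $q \le 1$. Over a dense affine open set $B_0 \subset B$, the map $f$ factors as $X_0 \stackrel{g}\to Y \to B_0$. Here $Y$ is a smooth symplectic variety, $g$ is a proper Poisson morphism with $g_*\0_{X_0} = \0_Y$, and}
$$ H^2(Y, \0_Y) = H^1(Y, R^1g_*\0) = \mathrm{Hom}(\Omega^1_Y, R^1g_*\0) = 0. $$

{\em Proof}. Spread out the map from $X_K$ to its Albanese torsor. We obtain $g$ with $g_*\0 = \0_Y$, where $Y \to B_0$ is smooth and proper of relative dimension $q$, and $B_0$ is smooth.

The geometric generic fiber $E$ of $Y \to B_0$ is a point or an elliptic curve. The bundles $\Omega^1_Y|_E$ and $\Theta_Y|_E$ are successive extensions of $\0_E$. A non-trivial torsion line bundle on $E$ has no cohomology. Hence the three groups vanish on $E$ by (4.2)(3), and so on $Y$ after shrinking $B_0$.

As $g_*\0 = \0_Y$, the variety $Y$ inherits a Poisson bracket. Suppose that the corresponding map $\Omega^1_Y|_E \to \Theta_Y|_E$ is not bijective. Its kernel is again a successive extension of $\0_E$, since semistable bundles of degree $0$ on a curve form an abelian category. So the kernel has a section $\sigma \ne 0$. The symplectic form turns $g^*\sigma$ into a non-zero vector field on the geometric generic fiber of $f$, tangent to the fibers of the Albanese map. This contradicts (4.2)(1). Thus $Y$ is symplectic after shrinking $B_0$ again. Q.E.D.
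\medskip

{\bf Proposition (4.4)}. {\em If $q \le 1$, then $o(U_A, c') = 0$ for all $U_A$ and $c'$.}
\medskip

{\em Proof}. (i) Let $D \subset Y^{an}$ be a small Darboux polydisc. Since $g$ is proper, the Hamiltonian flows of the coordinates give a Poisson isomorphism $g^{-1}(D) \cong Z \times D$ over $D$. Here $Z$ is a fiber of $g$, and it is a complete symplectic variety.

(ii) Let $X_A$ be the deformation of $X_0$ determined by $U_A$. We show that $g$ deforms with it (cf. [Ra]). Precisely, we claim that $g_*\0_{X_A}$ is flat over $A$ with reduction $\0_Y$.

Let $A \to A_1$ be a small extension with one dimensional kernel, and assume the claim for $A_1$. The connecting map $g_*\0_{X_{A_1}} \to R^1g_*\0_{X_0}$ is an $A$-linear derivation. It therefore factors through a derivation $\0_Y \to R^1g_*\0_{X_0}$, which is zero by (4.3). Hence
$$ 0 \to \0_Y \to g_*\0_{X_A} \to g_*\0_{X_{A_1}} \to 0 $$
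is exact, and the claim follows by induction.

So $g$ extends to a morphism from $X_A$ to a flat deformation of $Y$. Every holomorphic function on $Z \times D$ comes from $D$, and hence lifts to $X_A$. By (1.4), the restriction of $X_A$ to $Z \times D$ is a Poisson product $Z_A \times D$.

(iii) Let $\xi \in H^2(X, \0_X)$ represent $o(U_A, c')$. Put $Z_1 := Z \cap U$ and $W := Z_1^{an} \times D$. By (3.3)(3), the image of $\xi$ in $H^2(W, \0/\C) = \bH^3(W, \Om^{\ge 1})$ is $\gamma(U_A, c')|_W$.

By (ii) and the local constancy of $c'$, the data of (2.1) on $W$ can be pulled back from $Z_1^{an}$. Thus the image of $\xi|_W$ in $H^2(W, \0/\C)$ is a pull-back. It follows that $\xi|_W$ differs from the pull-back of $\xi|_{Z_1 \times \{0\}}$ by a class coming from $H^2(W, \C)$. Such a class is itself a pull-back, and hence so is $\xi|_W$.

The map $H^2(Z^{an}, \0) \to H^2(Z_1^{an}, \0)$ is injective, because $Z$ has depth $\ge 4$ along $Z \setminus Z_1$ [Sc]. We conclude that $\xi|_{Z \times \{y\}} \in H^2(Z, \0_Z)$ does not depend on $y \in D$.

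(iv) The map $\tilde{g} := g \circ \pi$ is locally of the form $\tilde{Z} \times D \to D$, where $\tilde{Z}$ is a resolution of $Z$. So it is smooth and proper. Regard the restrictions of $\xi$ to its fibers as cohomology classes of type $(0,2)$. By (iii), they form a section of the local system $R^2\tilde{g}_*\C$.

By Deligne's theorem of the fixed part [De, 4.1.1], the map $H^2(\bar{X}^{an}, \C) \to H^0(Y^{an}, R^2\tilde{g}_*\C)$ is surjective. Taking a $(0,2)$-component and using (4.1), we find $\xi' \in \mathrm{Im}(\rho)$ such that $\xi - \xi'$ vanishes on every fiber of $g$.

By (i), $R^2g_*\0$ is locally free and commutes with base change. So $\xi - \xi'$ vanishes in $H^0(Y, R^2g_*\0)$. By (4.3) and the Leray spectral sequence, it vanishes in $H^2(X_0, \0)$.

Finally, $R^2f_*\0_X$ is the second direct image of the canonical sheaf of a resolution of $X$, which may be taken projective over $B$. Such a direct image is torsion free by Koll\'ar's theorem [Ko, Theorem 2.1]. Hence $H^2(X, \0_X) \to H^2(X_0, \0)$ is injective, and $\xi = \xi' \in \mathrm{Im}(\rho)$. Q.E.D.
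\medskip

{\bf Proposition (4.5)}. {\em If $q \ge 2$ and $\dim B > 0$, then $\PD_X$ is obstructed.}
\medskip

{\em Proof}. (i) Let $U_{\epsilon}$ be a first order Poisson deformation of $U$. Let $\delta: H^i(U, \0) \to H^{i+1}(U, \0)$ be the connecting map of $0 \to \0_U \to \0_{U_{\epsilon}} \to \0_U \to 0$. It is a derivation for the cup product. We first show that, if $\PD_X$ is unobstructed, then $\delta(H^1(U, \0))$ has finite dimension.

Put $A' := \C[\epsilon, \eta]/(\epsilon^2, \eta^2)$ and $A := A'/(\epsilon\eta)$. Represent $\alpha \in H^1(U, \0)$ by a cocycle $\alpha_{ij}$ on an affine covering $\{U_i\}$, and lift $\alpha_{ij}$ to functions $\tilde{\alpha}_{ij}$ on $U_{\epsilon}$. Consider the Poisson schemes $U_{\epsilon}|_{U_i} \otimes_{\C[\epsilon]} A'$ and the transition maps $1 + \eta H_{\tilde{\alpha}_{ij}}$. The cocycle condition fails by $\epsilon\eta H_{(\delta\alpha)_{ijk}}$. So these data glue to a deformation $U_A$ over $A$.

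Let $c'$ be the class of $U_{\epsilon} \otimes_{\C[\epsilon]} A'$. By the construction in (3.3), $o(U_A, c')$ is the image of $\delta\alpha$ in $Q$. If $U_A$ has a lifting, this image lies in $\mathrm{Im}(\lambda)$, by (3.3)(1) and (2). Both $\mathrm{Im}(\lambda)$ and $\bH^2(U, \Om^{\cdot})$ have finite dimension, so our claim follows.

(ii) Next we find $U_{\epsilon}$ and a non-constant $u \in \0(B)$ such that $\delta u \ne 0$ in $H^1(U, \0) \otimes_{\0(B)} K = H^1(X_K, \0)$. If $U_{\epsilon}$ is defined by a cocycle $\theta_{ij}$ of Poisson vector fields, then $\delta u$ is the class of $\theta_{ij}(u)$. There are two cases.

Assume that $\{h, u\} \ne 0$ for some $h, u \in \0(B)$. Choose a cocycle $\beta_{ij}$ of $\0_U$ whose class is non-zero in $H^1(X_K, \0)$. We have
$$ \{h\beta_{ij}, u\} - h\{\beta_{ij}, u\} = \{h, u\}\beta_{ij}. $$
So one of $\theta_{ij} = H_{\beta_{ij}}$ and $\theta_{ij} = H_{h\beta_{ij}}$ has the required property.

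Assume now that the bracket vanishes on $\0(B)$, and take any non-constant $u$. Then $H_u$ is a non-zero vector field on $X_K$ over $K$. By (4.2)(1), it induces a non-zero vector field $v$ on the Albanese torsor $E_K$. Let $L$ be an ample line bundle on $E_K$. As $U$ is $\mathbf{Q}$-factorial, after replacing $L$ by a power we can extend $a^*L|_{U_K}$ to a line bundle on $U$. Let $l_{ij}$ be its transition functions, and put $\theta_{ij} := l_{ij}^{-1}H_{l_{ij}}$. This is the first order twistor deformation of [Ka 2]. Then $\delta u$ is the class of $-H_u(l_{ij})/l_{ij}$, which is $-a^*(i_v c_1(L))$ on the generic fiber. It is non-zero, because $a^*$ is injective and $v \mapsto i_v c_1(L)$ is the differential of the isogeny defined by $L$.

(iii) By (4.2)(3), the cup product $\wedge^2 H^1(X_K, \0) \to H^2(X_K, \0)$ is injective. Since $q \ge 2$, there is $\alpha \in H^1(U, \0)$ with $\delta u \cup \alpha \ne 0$ in $H^2(X_K, \0)$. Choose a $K$-linear form $\ell$ on this space with $\ell(\delta u \cup \alpha) = 1$, and put $w := u\,\ell(\delta\alpha)$. Then
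$$ \ell(\delta(u^k\alpha)) = u^{k-1}(k + w) \qquad (k \ge 1). $$
Take a discrete valuation of $K/\C$ at which $u$ has a pole. The function $k + w$ vanishes there for at most one $k$, so the functions above have poles of unbounded order. Hence they span an infinite dimensional $\C$-vector space. By (i), $\PD_X$ is obstructed. Q.E.D.

\section{Main Results}

{\bf Theorem (5.1)}. {\em Let $X$ be a Poisson variety satisfying} (*).

(a) {\em If $\rho$ is surjective, then $c: \PD_X \to P$ is smooth. In particular, $\PD_X$ is then unobstructed if and only if $P$ is.}

(b) {\em If the flat deformations of each $S_b$ are unobstructed, then $\PD_X$ has a complete obstruction theory with values in a quotient of $\mathrm{Coker}(\rho)$.}
\medskip

{\em Proof}. By (1.2) we may replace $\PD_X$ by $\PD_U$.

(a) Given $U_A$ and $c'$, we must find a lifting with class $c'$. Since $Q = 0$, Proposition (3.3) gives a lifting whose class differs from $c'$ by a section of $\mathcal{L}$. A lifting can be twisted by any element of $\bH^2(U, \Om^{\ge 1})$. So it suffices to show that $\bH^2(U, \Om^{\ge 1}) \to H^0(U^{an}, \mathcal{L})$ is surjective.

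By (1.3)(1) and (3.1), there is an exact sequence
$$ H^2(U^{an}, \C) \to \bH^2(U, \Om^{\cdot}) \to H^0(U^{an}, \mathcal{L}) \to H^3(U^{an}, \C) \to \bH^3(U, \Om^{\cdot}). $$
The last map is injective, because the injection of (1.2)(2) factors through it. Thus a given section of $\mathcal{L}$ comes from some $\zeta \in \bH^2(U, \Om^{\cdot})$. As $\rho$ is surjective, we can change $\zeta$ by an element of $H^2(U^{an}, \C)$ so that it maps to zero in $H^2(U, \0_U)$. Then $\zeta$ comes from $\bH^2(U, \Om^{\ge 1})$.

(b) By (1.7), there is some $c'$ over $c(U_A)$. By (3.3)(2), the image of $o(U_A, c')$ in $Q/\mathrm{Im}(\lambda)$ does not depend on $c'$. It is functorial in the small extension. It vanishes if and only if $o(U_A, c') = 0$ for some choice of $c'$. By (3.3)(1), this happens if and only if $U_A$ has a lifting. Q.E.D.
\medskip

{\bf Corollary (5.2)}. {\em The functor $\PD_X$ is unobstructed in each of the following cases.}

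(1) {\em $X$ satisfies} (*){\em , each $S_b$ is a complete intersection, and $H^2(X, \0_X) = 0$. This includes all symplectic varieties with $H^2(X, \0_X) = 0$.}

(2) {\em $X$ is a complete symplectic variety.}
\medskip

{\em Proof}. Complete intersections have unobstructed flat deformations. In case (2), $\rho$ is surjective by (4.1). Apply Theorem (5.1)(b). Q.E.D.
\medskip

{\bf Theorem (5.3)}. {\em Let $X$ be a symplectic variety, and let $f: X \to B$ be a proper morphism to an affine variety with $f_*\0_X = \0_B$. Let $F$ be a general fiber. Then $\PD_X$ is unobstructed if and only if $B$ is a point or $h^1(F, \0_F) \le 1$.}
\medskip

{\em Proof}. If $B$ is a point, use Corollary (5.2)(2). If $h^1(F, \0_F) \le 1$, then for any $U_A$ there is a $c'$ by (1.7), and $o(U_A, c') = 0$ by (4.4). So $U_A$ has a lifting by (3.3)(1). The remaining case is Proposition (4.5). Q.E.D.
\medskip

(5.4) {\bf The condition on the links}

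Let $\phi := x^3 + y^3 + z^3$ and $X := \{\phi = 0\} \times (\C^*)^2$. Give the first factor the Jacobian bracket, and the second the bracket $\{u, v\} = uv$. Then $X$ is a normal affine variety with hypersurface singularities and two leaves. It satisfies (*) except for the condition on the link. We show that $\PD_X$ is obstructed.

Let $\Pi$ be the Poisson bivector on $\mathbf{A}^3 \times (\C^*)^2$. It is preserved by the commuting vector fields $e := x\partial_x + y\partial_y + z\partial_z$ and $u\partial_u$. Let $A' \to A$ be as in the proof of (4.5). Since $\epsilon\eta = 0$ in $A$, the equation $\phi + \epsilon = 0$ and the bivector $\Pi + \eta\, e \wedge u\partial_u$ define a Poisson deformation of $X$ over $A$.

A lifting to $A'$ would be given by an equation $\phi + \epsilon + \epsilon\eta\psi = 0$, with the brackets of the coordinates changed by multiples of $\epsilon\eta$. Take the bracket of this equation with $u$. Using $e(\phi) = 3\phi$ and $\eta\phi = -\epsilon\eta$, we get
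$$ \{\psi, u\} - 3u \in (x^2, y^2, z^2) \subset \0(X). $$
Setting $x = y = z = 0$ gives a Laurent polynomial $\psi_0(u, v)$ with $v\,\partial_v\psi_0 = -3$, which is impossible.

The exceptional curve in this example is elliptic. We do not know whether Corollary (5.2)(1) remains true when the first Betti numbers of the links come only from cycles of rational curves, as for cusps.

\begin{thebibliography}{GKKP}

\bibitem[Ar]{Ar} Artin, M.: Algebraic approximation of structures over complete local rings, Publ. Math. IHES {\bf 36} (1969).

\bibitem[Be]{Be} Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000).

\bibitem[B-K]{BK} Bezrukavnikov, R., Kaledin, D.: Fedosov quantization in algebraic context, Mosc. Math. J. {\bf 4} (2004).

\bibitem[B-M]{BM} Bierstone, E., Milman, P.: Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant, Invent. Math. {\bf 128} (1997).

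\bibitem[B-H]{BH} Bloom, T., Herrera, M.: De Rham cohomology of an analytic space, Invent. Math. {\bf 7} (1969).

\bibitem[Br]{Br} Brieskorn, E.: Die Monodromie der isolierten Singularit\"aten von Hyperfl\"achen, Manuscripta Math. {\bf 2} (1970).

\bibitem[Bri]{Bri} Brion, M.: Some basic results on actions of nonaffine algebraic groups, Progr. Math. {\bf 278} (2010).

\bibitem[De]{De} Deligne, P.: Th\'eorie de Hodge II, Publ. Math. IHES {\bf 40} (1971).

\bibitem[F-M]{FM} Fiorenza, D., Manetti, M.: Formality of Koszul brackets and deformations of holomorphic Poisson manifolds, arXiv:1109.4309.

\bibitem[GKKP]{GKKP} Greb, D., Kebekus, S., Kov\'acs, S., Peternell, T.: Differential forms on log canonical spaces, Publ. Math. IHES {\bf 114} (2011).

\bibitem[Gr]{Gr} Grothendieck, A.: On the de Rham cohomology of algebraic varieties, Publ. Math. IHES {\bf 29} (1966).

\bibitem[Ka 1]{Ka1} Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006).

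\bibitem[Ka 2]{Ka2} Kaledin, D.: Symplectic resolutions: deformations and birational maps, math/0012008.

\bibitem[K-V]{KV} Kaledin, D., Verbitsky, M.: Period map for non-compact holomorphically symplectic manifolds, Geom. Funct. Anal. {\bf 12} (2002).

\bibitem[Kau]{Kau} Kaup, W.: Infinitesimale Transformationsgruppen komplexer R\"aume, Math. Ann. {\bf 160} (1965).

\bibitem[Kaw]{Kaw} Kawamata, Y.: Minimal models and the Kodaira dimension of algebraic fiber spaces, J. Reine Angew. Math. {\bf 363} (1985).

\bibitem[Ko]{Ko} Koll\'ar, J.: Higher direct images of dualizing sheaves I, Ann. of Math. {\bf 123} (1986).

\bibitem[Ku-V]{KuV} Kurnosov, N., Verbitsky, M.: Deformations and BBF form on non-K\"ahler holomorphically symplectic manifolds, arXiv:1908.05258.

\bibitem[Na 1]{Na1} Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. RIMS {\bf 44} (2008).

\bibitem[Na 2]{Na2} Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), math/0609741.

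\bibitem[Na 3]{Na3} Namikawa, Y.: Poisson deformations of affine symplectic varieties II, Kyoto J. Math. {\bf 50} (2010).

\bibitem[Ra]{Ra} Ran, Z.: Stability of certain holomorphic maps, J. Differential Geom. {\bf 34} (1991).

\bibitem[SM]{SM} San Miguel Malaney, A.: Partial resolutions of affine symplectic singularities, arXiv:2311.13593.

\bibitem[Sc]{Sc} Scheja, G.: Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen, Math. Ann. {\bf 144} (1961).

\bibitem[Sch]{Sch} Schlessinger, M.: Functors of Artin rings, Trans. Amer. Math. Soc. {\bf 130} (1968).

\bibitem[We]{We} Weinstein, A.: The local structure of Poisson manifolds, J. Differential Geom. {\bf 18} (1983).

\end{thebibliography}

\end{document}
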